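\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}

\title[Dual varieties and polar images]{Dual varieties and polar images of hypersurfaces with vanishing hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an irreducible hypersurface in $\p^N$ with vanishing hessian, not a cone, whose dual variety has dimension $n$ and whose polar image has dimension $m$, if and only if $2\le n<m<N$. The dual variety can be given any ruled birational type. For every $N$ we classify these hypersurfaces when $n=2$. This includes all those whose dual variety has the largest possible codimension, $N-3$, in the polar image.
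\end{abstract}

\maketitle

\section*{Introduction}

The partial derivatives of the equation of an irreducible complex hypersurface $X=V(f)\subset\p^N$ define its polar map. The closure of the image of $X$ is the dual variety $X^*$, and the closure of the image of $\p^N$ is the polar image $Z_X$. The hessian determinant of $f$ vanishes identically exactly when $Z_X\ne(\p^N)^*$.

Cones have vanishing hessian. Gordan and Noether \cite{GN} proved the converse for $N\le3$ and gave counterexamples for all $N\ge4$. By their work and that of Franchetta \cite{Fra}, the counterexamples in $\p^4$ are the duals of certain scroll surfaces with a line directrix, see also \cite{GR}. Ciliberto, Russo and Simis \cite{CRS} studied the duals of scrolls with a line directrix in higher dimensional spaces. Extending an idea of Perazzo \cite{Per}, they bounded the dimension of the polar image and found many hypersurfaces with vanishing hessian among them.

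Gondim, Russo and Staglian\`o showed in \cite[Theorem 2.1]{GRS} that $\codim(X^*,Z_X)$ is unbounded on hypersurfaces with vanishing hessian which are not cones. In their construction $N$ is odd, $X^*$ is the Segre product of $\p^1$ with a cone, and the codimension is at most $(N-3)/2$. Determinantal hypersurfaces give further examples, see \cite{CuRaSi} and \cite[Section 4]{GRS}. For instance, the codimension $N-1-k$ occurs for $N=(k^2+3k-2)/2$.

These results lead one to ask which dimensions occur, and what the extremal hypersurfaces are. We answer both questions. The triple $(N,n,m)=(N,\dim X^*,\dim Z_X)$ is realised by an irreducible hypersurface with vanishing hessian, not a cone, if and only if
$$2\le n<m<N.$$
For each such triple, $X^*$ can be taken birational to $B\times\p^1$, with $B$ an arbitrary variety of dimension $n-1$ (Theorem \ref{main}). The largest codimension is therefore $N-3$, and it forces $n=2$. We classify the whole case $n=2$, with no assumption on $N$, on the degree or on the singularities. The surface $X^*$ must be a scroll with a directrix satisfying one numerical inequality, and $Z_X$ is an explicit union of linear spaces (Theorem \ref{class}). This extends to every $N$ the theorem of Gordan, Noether and Franchetta, which we use for $N\le4$. It also settles for surfaces the problem, raised in \cite[Remark 4.6]{GRS}, of describing the smooth varieties whose dual has vanishing hessian.

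Section 1 collects three ways of bounding the rank of a hessian from below. Section 2 contains the construction and the proof of Theorem \ref{main}. Section 3 deals with scrolls. In Section 4 we exclude all other surfaces and draw the consequences.

\section{Preliminaries and notation}

We work over $\C$. Let $\p^N=\p(V)$. An irreducible hypersurface $X\subset\p^N$ is not a cone if and only if $Y=X^*$ is non-degenerate. In this case $V$ is a linear system on $Y$, and $X=Y^*$ by reflexivity. We shall use the following classical result.

\begin{theorem}[\cite{GN,Fra}, see \cite{GR}]\label{GNF}
Let $X\subset\p^N$ be an irreducible hypersurface with vanishing hessian which is not a cone. Then $N\ge4$. If $N=4$, then $X^*$ is a scroll surface with a line directrix.
\end{theorem}

\subsection{The logarithmic hessian}

Write $\Hm(\cdot)$ for the hessian. For a non-zero form $f$ on $V$ let
$$G_f=\Hm(\log f),$$
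a quadratic form on $V$ depending on a point. Let $\rho(f)$ be its generic rank, and let $\kappa(f)=\dim V-\rho(f)$. The image of $d\log f$ is dense in the affine cone over $Z_X$. Hence $\rho(f)=\dim Z_X+1$, and $X$ has vanishing hessian if and only if $\kappa(f)>0$. When $Y^*=V(f)$ is a hypersurface we also write $\rho(Y)$ and $\kappa(Y)$.

\begin{lemma}\label{factors}
Let $f$ be a non-constant form on $V$.
\begin{enumerate}
\item[(i)] For a general subspace $W\subset V$ we have $\rho(f|_W)=\min\{\dim W,\rho(f)\}$.
\item[(ii)] If $g$ divides $f$, then $\rho(g)\le\rho(f)$.
\item[(iii)] Let $V=V'\oplus V''$ and let $g,h$ divide $f$. Suppose that $g$ is a form on $V'$ with $\rho(g)=\dim V'$, and that $G_h|_{V''}$ is non-degenerate at a general point of $V$. Then $\kappa(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point $x$ the value of $G_f$ on the vector $x$ is $-\deg f\ne0$. Restricting to a general subspace through a general $x$ gives (i).

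The degree of the polar map of a form, which is zero exactly when the map is not dominant, depends only on the zero set of the form \cite[Corollary 2]{DP}. By (i) the same holds for $\rho$. Thus, if $g$ and $h$ divide $f$, the minors of order $\rho(f)+1$ of $G_f+\lambda G_g+\mu G_h$ vanish for all $\lambda,\mu\in\mathbb N$, hence identically. Their terms of top degree show that $\lambda G_g+\mu G_h$ has rank at most $\rho(f)$ for all $\lambda,\mu$. This gives (ii). In (iii), the coefficient of $\lambda^{\dim V'}$ in $\det(\lambda G_g+G_h)$ is $\det(G_g|_{V'})\det(G_h|_{V''})\ne0$.
\end{proof}

\subsection{Initial systems}\label{initial}

We degenerate discriminants by one-parameter subgroups, as is done in the toric case in \cite{GKZ}.

\begin{lemma}\label{limit}
Let $f_\varepsilon(x)=f(\varepsilon^{w_0}x_0,\dots,\varepsilon^{w_N}x_N)$ with $w_i\in\mathbb Z$, and let $f_0$ be the coefficient of the lowest power of $\varepsilon$. Then $\kappa(f)\le\kappa(f_0)$. Suppose that matrices $M_\varepsilon$ tend to a matrix $M_0$ with independent rows, and that $f_\varepsilon$ vanishes on $\ker M_\varepsilon$. Then $f_0$ vanishes on $\ker M_0$.
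\end{lemma}

\begin{proof}
Suitable multiples of $f_\varepsilon$ tend to $f_0$, rank is lower semicontinuous, and $\ker M_\varepsilon$ tends to $\ker M_0$.
\end{proof}

Let $Y^*=V(f)$, and regard $V$ as a space of holomorphic functions of local coordinates $z_1,\dots,z_n$ centred at a smooth point $p\in Y$. Give the $z_j$ positive integer weights. The parts of lowest weight of the elements of $V$ span the \emph{initial system} $V_0$, which has the same dimension as $V$. Suppose that $V_0$ parametrises an $n$-fold $Y_0$ whose dual is a hypersurface. Then
\begin{equation}\label{semi}
\kappa(Y)\le\kappa(Y_0).
\end{equation}
Indeed, choose a basis $h_i$ of $V$ whose lowest parts, of weights $k_i$, form a basis of $V_0$. Apply Lemma \ref{limit} to the matrix of values and first derivatives of the functions $\varepsilon^{-k_i}h_i(\varepsilon\cdot z)$ at a general $z$, where $\varepsilon\cdot z$ is the weighted dilation. It shows that the equation of $Y_0^*$ divides $f_0$, and Lemma \ref{factors}(ii) applies.

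If $p$ is a general point of a fixed coordinate chart, then \emph{$V_0$ is closed under differentiation}. For equal weights this is the prolongation property of the fundamental forms \cite{GH}, and the usual proof works in general. The subspaces of $V$ of weighted order at least $k$ at $q$ have constant dimension for $q$ near $p$. So an element $h$ of order $k$ at $p$ extends to a holomorphic family $h_q\in V$ of order $k$ at $q$. At $q=p$, the lowest part of $-\partial h_q/\partial q_j$ is the $z_j$-derivative of the lowest part of $h$, whenever this derivative is non-zero.

\subsection{Tangent hyperplanes}

Let $X=V(f)$ be irreducible and let $n=\dim X^*$. A smooth local branch of the affine cone over $X$ at $x_0$ has an equation $c$ with $c(x+s\delta)=c(x)+s$, where $\delta$ is a transversal vector. Then $dc$ takes its values in an affine chart of $X^*$, so $\Hm(c)$ has rank at most $n$. We call the branch \emph{ordinary} if the rank at $x_0$ is $n$. In that case
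$$F_c(x)=\ker dc(x)\cap\ker\Hm(c)(x)$$
has codimension $n+1$ for $x$ near $x_0$. By reflexivity, the fibre through $x_0$ of the Gauss map of the branch is open in the vector space $F_c(x_0)$.

\begin{lemma}\label{branches}
Suppose that $f=u\,c_1\cdots c_k$ near $x_0$, where $u(x_0)\neq0$ and the $c_i$ are equations as above of ordinary branches. Suppose that $F=\bigcap_iF_{c_i}(x_0)$ has codimension $k(n+1)$ and that $u|_F$ is a form. Then $\kappa(f)\le\kappa(u|_F)$.
\end{lemma}

\begin{proof}
The hypotheses persist when $x_0$ moves in $F$, so we may take $x_0$ general in $F$. Let $F(x)=\bigcap_iF_{c_i}(x)$, so that $V/F(x)=\bigoplus_iV/F_{c_i}(x)$. We have
$$G_f=\sum_i\Big(\frac{\Hm(c_i)}{c_i}-\frac{(dc_i)^2}{c_i^2}\Big)+\Hm(\log u).$$
The $i$-th term of the sum is a form on $V/F_{c_i}(x)$. It has two orthogonal blocks, $-1/c_i^2$ and $Q_i/c_i$, where $Q_i$ is invertible near $x_0$. Hence the sum is a non-degenerate form on $V/F(x)$ whose inverse tends to zero as $x\to x_0$. Taking a Schur complement, the corank of $G_f(x)$ equals that of a form on $F(x)$ which tends to $\Hm(\log u)(x_0)|_F$.
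\end{proof}

Let $y\in Y=X^*$ be general, and let $F\subset V$ be the space of hyperplanes tangent to $Y$ at $y$. Along $F$ we have $df=u\cdot y$ for a non-zero form $u$ on $F$ of degree $\deg f-1$. The linear system $F$ maps $Y$ onto its \emph{tangential projection} $Y_1\subset\p^{N-n-1}$.

\begin{cor}\label{tang}
We have $\kappa(Y)\le\kappa(u)$. The form $u$ vanishes on $Y_1^*$ and on the elements of $F$ whose quadratic part at $y$ is degenerate. In particular $\kappa(Y)\le\kappa(Y_1)$ if $Y_1^*$ is a hypersurface.
\end{cor}

\begin{proof}
The first assertion is Lemma \ref{branches} with $k=1$. Over the smooth locus of $X$, the conormal variety is the graph of the Gauss map, so its projection to $X$ is injective and immersive. Thus a hyperplane in $F$ is a singular point of $X$ if it is tangent at a second smooth point of $Y$, or if its quadratic part at $y$ is degenerate. The last assertion follows from Lemma \ref{factors}(ii).
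\end{proof}

If $\deg f\ge2$, then $\rho(u)\ge1$, and we recover Segre's inequality $\dim X^*<\dim Z_X$, see \cite[Lemma 1.1]{GRS}.

\section{Hypersurfaces with vanishing hessian and prescribed dimensions}

\subsection{Duals of curves and of general projections}

\begin{prop}\label{curves}
The dual of an irreducible non-degenerate curve $Y\subset\p^N$, $N\ge2$, has non-vanishing hessian.
\end{prop}

\begin{proof}
For $N\le3$ apply Theorem \ref{GNF}. For $N\ge4$ the tangential projection is a non-degenerate curve in $\p^{N-2}$, and we conclude by Corollary \ref{tang} and induction.
\end{proof}

In particular, the discriminant of polynomials of degree $b\ge2$ in one variable has non-vanishing hessian. Hessians of discriminants and resultants were already studied by B.~Segre \cite{Seg}.

\begin{lemma}\label{family}
Let $B$ be an irreducible variety of dimension $n-1\ge1$, and let $e\ge n-1$. There are a rational function $t$ on $B$, with fibres $B_t$, and a rational map $\varphi:B\dashrightarrow\p^e$ with the following properties. The map $(t,\varphi)$ is birational onto its image. For general $t$, the dual of $\overline{\varphi(B_t)}$ is a hypersurface $X_t$ with non-vanishing hessian.
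\end{lemma}

\begin{proof}
We may assume $B$ smooth and projective. We define $\varphi$ by $e+1$ general sections of a sufficiently ample line bundle $\mathcal L$.

If $n=2$, take $t$ of degree at least $e+1$. Then $\varphi$ maps $B_t$ injectively to a finite set spanning $\p^e$. Its dual is a union of hyperplanes, $e+1$ of which are independent, and Lemma \ref{factors}(ii) applies.

If $n\ge3$, let $t$ be a Lefschetz pencil, and let $\mathcal L$ separate $2$-jets at any $e+1$ points. Embed $B_t$ by $\mathcal L$. Then $B_t$ and its first $e$ successive tangential projections are $(n-2)$-folds whose duals are hypersurfaces. Corollary \ref{tang} gives $\rho(B_t)\ge e(n-1)\ge e+1$. Since $e>\dim B_t$, a general projection to $\p^e$ is birational on $B_t$, and the dual of the image is a general linear section of $B_t^*$. We conclude by Lemma \ref{factors}(i).
\end{proof}

\subsection{The construction, its polar image and its dual variety}

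Fix integers $2\le n<m<N$ and an irreducible variety $B$ of dimension $n-1$. Put
$$e=m-2\ge n-1,\qquad b=N-2\ge e+1.$$
Take $t$ and $\varphi=(\varphi_0:\dots:\varphi_e)$ as in Lemma \ref{family}, in general coordinates on $\p^e$. The family of the $X_t$ is the image of the relative conormal variety, which is irreducible because $B$ is. So it is defined by an irreducible polynomial $\Phi(t,w_0,\dots,w_e)$, homogeneous in $w$ and not divisible by $w_0$.

Let $V$ be the $(N+1)$-dimensional space of triples $(v_0,v_1,x)$, where $v_0,v_1\in\C$ and $x$ is a polynomial of degree at most $b$. The functions
$$t=v_1/v_0,\qquad w_0=v_0,\qquad w_j=x^{(j-1)}(t)\quad(1\le j\le b+1)$$
identify $\{v_0\ne0\}$ with $\C\times\C^*\times\C^{b+1}$. Define
$$f=w_0^\lambda\,\Phi(t,w_0,\dots,w_e),\qquad X=V(f)\subset\p^N,$$
where $\lambda\in\mathbb Z$ is chosen so that $f$ is a polynomial on $V$ not divisible by $v_0$. Then $f$ is homogeneous and irreducible. Its part of degree $\lambda$ in $(v_0,v_1)$ is $w_0^\lambda\Phi(t,0,w_1,\dots,w_e)\ne0$, so $\lambda\ge0$. As in \cite{GN} and \cite{GRS}, the equation depends on $x$ through a few linear forms moving with $t$. Here the form $\Phi$ moves with $t$ as well.

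Consider the following elements of $V^*$:
$$\eta(t)=dv_1-t\,dv_0,\qquad \ell_0=dv_0,\qquad \ell_j(t):x\mapsto x^{(j-1)}(t)\quad(j\ge1).$$
The spaces $\langle\ell_1(t),\dots,\ell_e(t)\rangle=\p^{e-1}$ osculate a rational normal curve in $\p^b$. They sweep out a non-degenerate variety $T$ of dimension $e$.

\begin{theorem}\label{construction}
The hypersurface $X$ is not a cone, it has vanishing hessian, and:
\begin{enumerate}
\item[(i)] $Z_X$ is the cone over $T$ with vertex the line $\langle dv_0,dv_1\rangle$, so $\dim Z_X=m$;
\item[(ii)] $X^*$ is birational to $B\times\p^1$;
\item[(iii)] $\codim(X^*,Z_X)=m-n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi=w_0^\lambda\Phi$, and denote its partial derivatives by $\Psi_t,\Psi_0,\dots,\Psi_e$. We have $dw_j=\ell_j(t)+w_{j+1}dt$ for $1\le j\le e$, and $w_0\,dt=\eta(t)$. Hence
\begin{equation}\label{df}
df=\sum_{j=0}^e\Psi_j\,\ell_j+s\,\eta,\qquad s=\frac1{w_0}\Big(\Psi_t+\sum_{j=1}^e\Psi_jw_{j+1}\Big).
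\end{equation}
At a general point of $X$, reflexivity gives $(\Psi_0:\dots:\Psi_e)=\varphi(p)$ with $p$ general in $B$. In particular $\Psi_e\ne0$ there. The coordinate $w_{e+1}$ occurs in \eqref{df} only in $s$, with coefficient $\Psi_e/w_0$. So $s$ can be varied freely, both at a general point of $V$ and at a general point of $X$.

For general $t$ the form $\Psi(t,\cdot)$ has non-vanishing hessian by Lemma \ref{factors}(ii). Thus $Z_X$ is swept out by the spaces $\langle\eta(t),\ell_0,\dots,\ell_e(t)\rangle$. This proves (i). Since $Z_X$ is non-degenerate and $m<N$, the hypersurface is not a cone and has vanishing hessian.

In the same way, $X^*$ is the closure of the image of
$$B\times\C\dashrightarrow\p(V^*),\qquad(p,s)\mapsto\sum_{j=0}^e\varphi_j(p)\,\ell_j(t(p))+s\,\eta(t(p)).$$
Two distinct osculating spaces are disjoint or meet in dimension $2e-b-2\le e-3$. So a general point of $T$ lies on only one of them. The coordinates on $\p^e$ being general, the projection to $T$ of the image of $(p,s)$ is such a point, and it determines $t(p)$. The image then determines $\varphi(p)$, hence $p$, and finally $s$. This proves (ii), and (iii) follows.
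\end{proof}

\begin{theorem}\label{main}
There is an irreducible hypersurface $X\subset\p^N$ with vanishing hessian, not a cone, with $\dim X^*=n$ and $\dim Z_X=m$, if and only if
$$2\le n<m<N.$$
In this range $X^*$ can be chosen birational to $B\times\p^1$, for any irreducible $B$ of dimension $n-1$. In particular, for every $N\geq4$ the values of $\codim(X^*,Z_X)$ are exactly $1,\dots,N-3$.
\end{theorem}

\begin{proof}
The inequalities are necessary by Proposition \ref{curves} and Segre's inequality. They are sufficient by Theorem \ref{construction}.
\end{proof}

\section{Polar images of the duals of scroll surfaces}

In this section $Y\subset\p(V^*)$ is a non-degenerate \emph{scroll}, that is, an irreducible surface swept out by a one-dimensional family of lines. We assume that $Y$ is not developable, so that $X=Y^*=V(f)$ is a hypersurface. Let $C$ be the normalisation of the curve of rulings. Then $V$ is a space of sections generating a rank two bundle $E$ on $C$. The hypersurface $X$ consists of the sections having a zero, and $\deg X=\deg Y=\deg E$, see \cite[Proposition 1.4]{CRS}.

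Locally a section is a pair of functions of one variable $z$. Everything in Subsection \ref{initial} applies to such pairs, and we may add a constant to the weights in the second component. One takes for $M_\varepsilon$ the matrix of values of the two components.

\subsection{Rational normal scrolls}

The scroll $S(a,b)$ corresponds to the pairs $(H_1,H_2)$ of polynomials of degrees at most $a$ and $b$. Its dual is defined by their resultant.

\begin{lemma}\label{normal}
If $1\le a\le b<2a$, then $\kappa(S(a,b))=0$.
\end{lemma}

\begin{proof}
We have $f=\alpha(H_1)^b\prod_pH_2(p)$, where $\alpha$ is the coefficient of $z^a$ and $p$ runs over the roots of $H_1$. Take $H_1$ monic with $a$ distinct real roots, and $H_2=1$. At this point, the value of $G_f$ on $(A_1,A_2)$ is
$$-b\,\alpha(A_1)^2-\sum_pA_2(p)^2+2\sum_p\tau_pA_2'(p),\qquad\tau_p=-A_1(p)/H_1'(p).$$
The numbers $\alpha(A_1)$ and $\tau_p$ are coordinates for $A_1$. Let $(A_1,A_2)$ be a real vector in the kernel. Then $\alpha(A_1)=0$, all $A_2'(p)$ vanish, and
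$$\sum_pA_2(p)P(p)=\sum_p\tau_pP'(p)\quad\text{whenever }\deg P\le b.$$
Taking $P=A_2$ gives $A_2(p)=0$ for all $p$. So $H_1^2$ divides $A_2$, and $A_2=0$. Since $b\ge a$, all $\tau_p$ vanish too.
\end{proof}

\subsection{Scrolls with a directrix}\label{dir}

By a \emph{directrix} we mean an irreducible curve in $Y$ which meets every ruling and spans a proper subspace $\Pi=\p^a$. Put $b=N-a-1$. The space $V_2$ of hyperplanes containing $\Pi$ has dimension $b+1$ and consists of sections of a line subbundle $L_2\subset E$. The quotient $V_1=V/V_2$ is a base point free system of sections of $L_1=E/L_2$. Let $\varphi_1:C\to\p^a$ and $\varphi_2:C\to\p^b$ be the associated maps.

Let $D$ be the divisor of a general $H_1\in V_1$, and let $e$ be the codimension of $V_2(-D)$ in $V_2$. Thus $\Pi$ and the rulings which meet a general hyperplane of $\Pi$ span a space
$$\Pi_D=\p^{a+e}.$$
Since $D$ contains $a$ general points of $C$, we have $e\ge\min\{a,b+1\}$.

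The upper bound in the next statement comes from Perazzo's mechanism, as generalised in \cite[Section 2]{CRS}. The main point is that it is attained.

\begin{prop}\label{formula}
If $b\ge2a$, then $Z_X=\overline{\bigcup_D\Pi_D}$ and $\dim Z_X=\min\{N,2a+e\}$.
\end{prop}

\begin{proof}
Let $H\in V$ be general, with image $H_1\in V_1$. On the affine space $H+V_2$, the zero set of $f$ is the union of the hyperplanes of sections vanishing at a point of $D$. Hence $df(H)$ kills $V_2(-D)$, and $Z_X\subset\overline{\bigcup\Pi_D}$. The latter variety is irreducible, of dimension at most $2a+e$. It remains to prove
\begin{equation}\label{goal}
\kappa(Y)\le\max\{0,\ b+1-e-a\}.
\end{equation}

\emph{Step 1: reduction to a split scroll.} Choose a splitting $V=V_1\oplus V_2$. In a rational frame adapted to $L_2$, sections have the form $(H_1,H_2+\theta(H_1))$ with $\theta$ linear. Multiply $H_1$ by $\varepsilon$ and the first component by $\varepsilon^{-1}$. By Lemmas \ref{limit} and \ref{factors}(ii), it suffices to treat $\theta=0$, that is, the scroll of the lines joining $\varphi_1(p)$ to $\varphi_2(p)$ in complementary subspaces. We remove the base points of $V_2$ and replace $C$ by the normalisation of its image under $(\varphi_1,\varphi_2)$. The numbers $a,b,e$ do not change.

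\emph{Step 2: a hyperplane tangent at $a$ points.} Let $p_1,\dots,p_a\in C$ be general, and let $H_1\in V_1$ vanish at them. Then $H_1$ is general and its divisor $D$ is reduced. Conversely, for general $H_1$, any $a$ points of $D$ with independent images under $\varphi_1$ form a general point of $C^a$, by a dimension count.

Since $a\le b-1$, the general position theorem shows that the span of the $\varphi_2(p_i)$ contains no further point of $\varphi_2(C)$. Suppose that $q\in D$ and $\varphi_2(q)=\varphi_2(p_i)$. Then $q$ lies in a finite set depending only on $p_i$, and $\varphi_1(q)$ lies on a general hyperplane through $\varphi_1(p_i)$. So $\varphi_1(q)=\varphi_1(p_i)$, and $q=p_i$. Therefore $\varphi_2$ is injective on $D$, and a general $H_2\in V_2$ vanishing at the $p_i$ vanishes at no other point of $D$. Near $x_0=(H_1,H_2)$ we have
$$f=\gamma(H_1)\prod_{q\in D}H_2(q),$$
where the points $q$ move with $H_1$. Here we trivialise $L_2$ by a general $\delta\in V_2$, and $\gamma$ is a unit, homogeneous of some degree $\lambda>0$.

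Put $c_i=H_2(p_i)$, so that $c_i(x+s\delta)=c_i(x)+s$. On a vector $(A_1,A_2)$, with all functions evaluated at $p_i$ and $\tau=-A_1/H_1'$, we find
$$dc_i=A_2+H_2'\tau,\qquad\Hm(c_i)=2\tau\,(A_2'-A_1'H_2'/H_1')+\mathrm{const}\cdot\tau^2.$$
So these branches are ordinary, and the space $F$ of Lemma \ref{branches} is defined by
$$A_1(p_i)=A_2(p_i)=0,\qquad A_2'(p_i)H_1'(p_i)=A_1'(p_i)H_2'(p_i)\qquad(1\le i\le a).$$
These $3a$ equations are independent, because $a$ general double points impose independent conditions on $V_2$. On $F$ we have $A_1=sH_1$, and $u|_F$ is a constant multiple of $s^\lambda\prod_{q\ne p_1,\dots,p_a}A_2(q)$. By Lemma \ref{factors}(ii), $\kappa(u|_F)$ is at most the dimension of the common zero set of these linear factors. Thus
$$\kappa(Y)\le\dim W_a,\qquad\text{where }W_j=V_2(-D-p_1-\dots-p_j).$$

\emph{Step 3: the dimension of $W_a$.} Since $\dim W_0=b+1-e$, \eqref{goal} follows once we exclude $W_{j-1}=W_j\ne0$. Suppose this holds for general $p_1,\dots,p_a$. Let $k\ge2$ be the least order at $p_j$ of an element of $W_{j-1}$. Move $p_j$, keeping the other $p_i$ fixed, and let $K\in W_{j-1}$ vary holomorphically, with order $k$ at $p_j$. Its derivative $\dot K\in V_2$ vanishes twice at $p_1,\dots,p_{j-1}$ and has order $k-1\geq1$ at $p_j$.

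Let $q\in D$. If $\varphi_1(q)$ lies in the span of the $\varphi_1(p_i)$ with $i\ne j$, then $q$ does not move. Otherwise $q$ can take the place of $p_j$ without changing $D$ or $W_{j-1}$, so $K'(q)=0$. In both cases $\dot K(q)=-K'(q)\dot q=0$. Hence $\dot K\in W_{j-1}$, contradicting the choice of $k$.
\end{proof}

\subsection{Existence of the directrix}

\begin{prop}\label{exist}
If $\kappa(Y)>0$, then $Y$ has a directrix with $b\ge2a$.
\end{prop}

\begin{proof}
Let the \emph{index} $a$ be the largest integer such that $V$ surjects onto the $a$-jets of $E$ at a general point. As $Y$ is not developable, $a\ge1$. Put $b=N-a-1$. The initial system at a general point is $\bigoplus_kz^kU_k$ with $U_{k+1}\subset U_k\subset\C^2$, so it defines $S(a,b)$. By \eqref{semi} and Lemma \ref{normal},
\begin{equation}\label{small}
\text{a scroll of index $a$ in $\p^N$ with $N\le3a$ has }\kappa=0.
\end{equation}
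Hence $b\ge2a$. Since $b>a$, the image of $V$ in the $(a+1)$-jets has codimension one. So the sections satisfy a differential equation of order $a+1$, unique up to a factor. In a suitable rational frame it reads
$$h_1^{(a+1)}+\sum_{j\le a}\alpha_jh_1^{(j)}=\sum_{j\le a}\beta_jh_2^{(j)}.$$
If all the $\beta_j$ vanish, the components $h_1$ span a space of dimension exactly $a+1$. They define a directrix spanning a $\p^a$, as required.

Otherwise let $s$ be maximal with $\beta_s\ne0$, and put $r=a+1-s\ge1$. We show that $\kappa(Y)=0$. Centre $z$ at a general point, where we may assume that $\beta_s$ takes the value $1$. Give $z^k$ weight $k$ in the first component and weight $k+r$ in the second. The initial system satisfies $h_1^{(a+1)}=h_2^{(s)}$. It contains all pairs of weight at most $a$, by the definition of the index. In weight $k>a$ the only solutions are the multiples of $(z^k,(z^k)^{(r)})$. Being closed under differentiation, the initial system is
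$$V(l)=\{(h,\ h^{(r)}+g):\ \deg h\le l,\ \deg g<s\},\qquad l=N-s.$$

We fix $r,s$ and prove, by induction on $N=l+s\ge2a+1$, that $V(l)$ has $\kappa=0$. In this range $l\ge a+r$, so $V(l)$ has index $a$. For $N\le3a$ we apply \eqref{small}.

Let $a=1$ and $N=4$. If $\kappa>0$, Theorem \ref{GNF} gives a line directrix. Then some combination $\mu_1h_1+\mu_2h_2$ with rational coefficients satisfies an equation of order two. This equation must be a multiple of $h_1''=h_2^{(s)}$, where $s\le1$. The terms of order two give $\mu_2=0$. But then $h_2$ does not occur in it, a contradiction.

In the remaining cases $N-2\ge2a+1$, and so $l-2\ge a+1$. Write $h=\sum c_kz^k$, and replace $c_{l-1},c_l$ by $\varepsilon c_{l-1},\varepsilon^2c_l$. We apply Lemma \ref{limit} twice. With $z$ fixed, it shows that $f_0$ is divisible by the equation attached to $V(l-2)$, which has $\kappa=0$ in its own variables. Next put $z=\zeta/\varepsilon$, and multiply the two components by $\varepsilon^{l-2}$ and $\varepsilon^{l-2-r}$. The term $g$ disappears in the limit, since $l-2-r\ge s$. We obtain the equations
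$$\sum_{k=l-2}^lc_k\zeta^k=\sum_{k=l-2}^l\frac{k!}{(k-r)!}\,c_k\zeta^{k-r}=0.$$
The three numbers $k!/(k-r)!$ are distinct. As $\zeta\ne0$ varies, the solutions are therefore dense in a quadric $q=c_{l-2}c_l-\nu c_{l-1}^2=0$ with $\nu\ne0$. So $q$ divides $f_0$ as well. The form $G_q$ is non-degenerate in the variables $c_{l-1},c_l$, and Lemma \ref{factors}(iii) gives $\kappa(f_0)=0$.
\end{proof}

\section{Hypersurfaces with vanishing hessian whose dual is a surface}

\subsection{Surfaces not covered by lines}

\begin{lemma}\label{square}
Let $b\ge2$ and $0\le2k\le b$. The surface parametrised by the system
$$H_0(x)+H_1(x)\,y+c\,y^2,\qquad\deg H_0\le b,\quad\deg H_1\le k,\quad c\in\C,$$
has $\kappa=0$.
\end{lemma}

\begin{proof}
Completing the square gives $f=c^\lambda\Disc(P)$ with $P=H_0-H_1^2/4c$. Here $\lambda>0$: the discriminant is not a cone, so $\Disc(P)$ is a non-constant polynomial in $1/c$. Let $\xi=d\log\Disc(P)$. On a tangent vector $(\dot H_0,\dot H_1,\dot c)$ we get
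$$G_f=G_{\Disc}(\dot P)-\frac{\xi(R^2)}{2c}-\lambda\frac{\dot c^2}{c^2},\qquad R=\dot H_1-\frac{\dot c}{c}H_1,$$
and $(\dot P,R,\dot c)$ are linear coordinates. By Proposition \ref{curves}, $G_{\Disc}$ is non-degenerate and $\xi$ is a general linear form. So $R\mapsto\xi(R^2)$ is non-degenerate, because this holds when $\xi$ is the coefficient of $x^k$.
\end{proof}

\begin{prop}\label{nonruled}
If $Y\subset\p^N$ is an irreducible non-degenerate surface not covered by lines, then $\kappa(Y)=0$.
\end{prop}

\begin{proof}
The dual of $Y$ is a hypersurface. We argue by induction on $N$, and by Theorem \ref{GNF} we may assume $N\ge5$. Let $V_0=\bigoplus_kU_k\subset\C[x,y]$ be the initial system at a general point for the weights $(1,1)$. The space $U_2$ contains a non-degenerate quadratic form. If $\dim U_2=1$, closure under differentiation gives $U_3=0$ and $N=3$. So there are two cases.

\emph{Case 1: $U_2$ is a pencil with a base point.} Choose local coordinates in which the field of base directions is $\partial/\partial x$. All $h\in V$ then satisfy an equation $h_{xx}=\alpha h_y+\beta h_x+\gamma h$. If $\alpha\equiv0$, the curves $y=\mathrm{const}$ are lines. So we may assume that $\alpha=1$ at our general point.

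For the weights $(1,2)$ the initial system satisfies $h_{xx}=h_y$. The solutions of weight $k$ are the multiples of $P_k=\exp(y\,\partial_x^2)\,x^k$, and $\partial_xP_k=kP_{k-1}$. So the initial system is $\langle P_0,\dots,P_N\rangle$. Its dual is a hypersurface, since $P_3=x^3+6xy$ has a node. For the weights $(1,1)$, the lowest parts of $P_{2k}$ and $P_{2k+1}$ are multiples of $y^k$ and $xy^k$. These monomials define $S(a,b)$ with $2\le a\le b\le a+1$. Applying \eqref{semi} twice and Lemma \ref{normal} gives $\kappa(Y)=0$.

\emph{Case 2: $U_2$ has no base point.} Choose linear coordinates with $x^2,y^2\in U_2$, and take them general if $\dim U_2=3$. The initial system of $V_0$ for the weights $(1,2)$ is spanned by monomials and is closed under differentiation. Let $A\subset\mathbb N^2$ be its set of exponents and $Y_A$ the associated surface. By \eqref{semi} it suffices to prove $\kappa(Y_A)=0$. The translations of $\C^2$ act projectively on $Y_A$, so we may use the origin in Corollary \ref{tang}. The tangential projection is $Y_{A'}$, where
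$$A'=A\setminus\{(0,0),(1,0),(0,1)\}.$$

Suppose first that $A'$ does not lie on two parallel lines. Then $Y_{A'}$ is a surface not covered by lines, by the following standard argument (compare \cite{Ito}). On a line meeting the open orbit, the coordinates are non-zero linear forms. Their orders at a zero of one of them give a non-constant function $A'\to\{0,1\}$. The binomial equations of $Y_{A'}$ force this function to be affine, which is impossible. We conclude by induction and Corollary \ref{tang}.

Now suppose that $A'$ lies on two parallel lines and that $(1,1)\notin A$. Then $A$ lies on the two axes. Up to symmetry, either the highest power of $y$ is $y^2$, or $A'$ corresponds to $x^2,x^3,y^2,y^3$. In the first case we apply Lemma \ref{square} with $k=0$. In the second, the dual of $Y_{A'}\subset\p^3$ is the surface $c_2^3d_3^2+d_2^3c_3^2=0$, where $c_i,d_i$ are the coefficients of $x^i,y^i$. We apply Theorem \ref{GNF} and Corollary \ref{tang}.

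Finally suppose that $A'$ lies on two parallel lines and that $(1,1)\in A$. One of the lines contains $(2,0),(1,1),(0,2)$, so all the monomials have degree at most three. The coordinates being general, the cubic ones are $x^{3-j}y^j$ for $0\le j<\dim U_3$. If $\dim U_3\le1$, we apply Lemma \ref{square} with $k=1$. If $\dim U_3\ge3$, then $Y_{A'}$ is $S(2,2)$ or $S(2,3)$, and we apply Lemma \ref{normal} and Corollary \ref{tang}. If $\dim U_3=2$, the hyperplanes tangent at the origin are $Q(x,y)+x^2(c_0x+c_1y)$, with $Q$ a quadratic form. By Corollary \ref{tang}, $u$ is divisible by the discriminant of $Q$ and by the equation $Q(c_1,-c_0)$ of $Y_{A'}^*$. Lemma \ref{factors}(iii) gives $\kappa(u)=0$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{class}
Let $X\subset\p^N$ be an irreducible hypersurface, not a cone, with $\dim X^*\le2$. The following conditions are equivalent:
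\begin{enumerate}
\item[(i)] $X$ has vanishing hessian;
\item[(ii)] $X^*$ is a scroll surface with a directrix spanning a space $\Pi=\p^a$, such that $\Pi$ and the rulings meeting a general hyperplane of $\Pi$ span a space $\Pi_D=\p^{a+e}$ with
$$2a+e<N.$$
\end{enumerate}
In this case $e\ge a$, $Z_X=\overline{\bigcup_D\Pi_D}$ and $\dim Z_X=2a+e$.

In particular, the hypersurfaces of Theorem \ref{main} with $\codim(X^*,Z_X)=N-3$ are exactly the duals of the non-degenerate, non-developable scrolls as in {\rm(ii)} with $2a+e=N-1$.
\end{theorem}

\begin{proof}
Assume (i). By Propositions \ref{curves} and \ref{nonruled}, $X^*$ is a scroll. By Proposition \ref{exist} it has a directrix with $b\ge2a$, and Proposition \ref{formula} gives $2a+e<N$.

Assume (ii), that is, $b\ge a+e$. Since $e\ge\min\{a,b+1\}$, we get $e\ge a$ and $b\ge2a$. Proposition \ref{formula} gives (i) and the description of $Z_X$. The last assertion holds because the codimension $N-3$ forces $\dim X^*=2$ and $\dim Z_X=N-1$.
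\end{proof}

For $N=4$ the condition reads $a=e=1$, which is Franchetta's description. For $N\le6$ the directrix is a line. The first example with $a>1$ is $S(2,4)\subset\p^7$.

\begin{cor}
Let $3\le m<N$. Consider the irreducible hypersurfaces $X\subset\p^N$, not cones, with $\dim X^*=2$ and $\dim Z_X=m$.
\begin{enumerate}
\item[(i)] There is one of degree $d$ if and only if $d\ge N-1+m-3\lfloor m/3\rfloor$.
\item[(ii)] There is one with $X^*$ smooth if and only if $m\ne4,5$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the notation of Subsection \ref{dir}, with $m=2a+e\ge3a$.

(i) We have $d=\deg L_1+\deg L_2\ge e+b=N-1+m-3a$. Conversely, put $a=\lfloor m/3\rfloor$, $e=m-2a$ and $b=N-a-1$. Take the split scroll over $\p^1$ defined by general systems $V_1,V_2$ of degrees $e$ and $d-e$ and of dimensions $a+1$ and $b+1$. The $e$ points of $D$ impose independent conditions on $V_2$, so $\dim Z_X=m$.

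(ii) The rulings of a smooth non-planar scroll are disjoint. So $a=1$ gives $e=1$ and $m=3$, while $a\ge2$ gives $m\ge6$. For $m=3$ take $S(1,N-2)$. For $m\ge6$ let $\varphi_1$ embed $C$ as a smooth plane curve of degree $m-4$. Let $V_2$ be spanned by $N-2$ general sections of a line bundle of large degree. Then $\varphi_2$ is an embedding and the split scroll is smooth, with $a=2$ and $e=m-4$.
\end{proof}

\begin{rem}
The dual varieties in Theorems \ref{construction} and \ref{class} are covered by lines. We do not know whether this holds for every irreducible hypersurface with vanishing hessian, not a cone, when $\dim X^*\ge3$.
\end{rem}

\end{document}
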